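\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Every Johnson--Lindenstrauss Family Preserves\\ $k$-Means and $k$-Medians in the Optimal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any family of random linear maps that satisfies the Johnson--Lindenstrauss lemma. We prove that in dimension $O(\log(k/\delta)/\eps^2)$, with probability $1-\delta$, it preserves the $k$-means and $k$-medians costs of all clusterings of a dataset within a factor of $1+\eps$. The theorem of Makarychev, Makarychev, and Razenshteyn (STOC 2019) needs dimension $O(\log(k/(\eps\delta))/\eps^2)$ and an additional assumption on the tails of the map.

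For $p$-th powers of distances our bound is $O(p^2(p+\log(k/\delta))/\eps^2)$, and we show that no data-oblivious linear map does better. The tail assumption can be dropped exactly when $p\le 2$. The proof uses only polynomial concentration, so it gives the same dimension for sparse and fast transforms.
\end{abstract}

\section{Introduction}

A \emph{$k$-clustering} of a finite dataset $X\subset\R^m$ is a partition $\calC$ of $X$ into at most $k$ clusters. For $p\ge1$, its $\ell_p$-cost is
$$
\cost_p\calC=\sum_{C\in\calC}\ \min_{z\in\R^m}\ \sum_{x\in C}\|x-z\|^p ,
$$
where $\|\cdot\|$ is the Euclidean norm. The cases $p=1$ and $p=2$ are $k$-medians and $k$-means. A linear map $\pi\colon\R^m\to\R^d$ turns $\calC$ into a clustering $\pi(\calC)$ of the image of $X$. If $\pi$ nearly preserves the cost of every $k$-clustering, then one can cluster in $\R^d$ in place of $\R^m$, under any constraints on the partition. We ask which random maps have this property and how small $d$ can be.

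\paragraph{Dimension reduction.}
Write $a\approx_{1+\eps}b$ if $a\le(1+\eps)b$ and $b\le(1+\eps)a$. The Johnson--Lindenstrauss lemma~\cite{JL} says that families of the following kind exist.

\begin{definition}\label{def:jl}
Random linear maps $\pi_{m,d}\colon\R^m\to\R^d$ form a \emph{JL family} if there is a constant $A_0$ such that, for all $\eps,\delta\in(0,1/2)$, all $d\ge A_0\log(1/\delta)/\eps^2$, and all unit vectors $v$,
$$
\Pr\bigl(\|\pi_{m,d}\,v\|\approx_{1+\eps}1\bigr)\ge1-\delta .
$$
The family is \emph{sub-Gaussian-tailed} if also $\Pr(\|\pi_{m,d}\,v\|\ge1+t)\le e^{-\Omega(t^2d)}$ for all $t>0$.
\end{definition}

Makarychev, Makarychev, and Razenshteyn~\cite{MMR} proved that a sub-Gaussian-tailed JL family preserves the costs of all $k$-clusterings in dimension $O(p^4\log(k/(\eps\delta))/\eps^2)$.

\paragraph{Our results.}
We remove the $\log(1/\eps)$ term and find the right dependence on $p$. For $p\le2$ we also remove the tail assumption.

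\begin{theorem}\label{thm:main}
Let $p\ge1$, $k\ge1$, and $\eps,\delta\in(0,1/4)$. Let $\pi_{m,d}$ be a JL family, and if $p>2$ assume that it is sub-Gaussian-tailed. There is a constant $A$, depending only on the constants in Definition~\ref{def:jl}, such that if
\begin{equation}\label{eq:dim}
d\ge A\cdot\frac{p^2\bigl(p+\log(k/\delta)\bigr)}{\eps^2},
\end{equation}
then for every finite $X\subset\R^m$ the map $\pi=\pi_{m,d}$ satisfies
\begin{equation}\label{eq:goal}
\Pr\bigl(\cost_p\pi(\calC)\approx_{1+\eps}\cost_p\calC\ \text{ for all $k$-clusterings $\calC$ of $X$}\bigr)\ge1-\delta .
\end{equation}
\end{theorem}

For each $p>2$ there is a JL family for which \eqref{eq:goal} fails in every dimension $d$ once $m$ is large (Proposition~\ref{prop:tail}). So some tail assumption is necessary in that range. The bound \eqref{eq:dim} is optimal in all four parameters, whichever linear map is used.

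\begin{theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ with the following property. Let $p\ge1$, $k\ge2$, and $\eps,\delta\in(0,\eps_0)$. If a random linear map $\pi\colon\R^m\to\R^d$ satisfies \eqref{eq:goal} for every finite $X\subset\R^m$, then
$$
d=\Omega\Bigl(\min\Bigl\{m,\ \frac{p^2(p+\log(k/\delta))}{\eps^2}\Bigr\}\Bigr).
$$
\end{theorem}

We deduce Theorem~\ref{thm:main} from a statement about a single random map. It makes no reference to the target dimension, and it asks only for polynomial decay of the error.

\begin{definition}\label{def:conc}
A random linear map $\pi$ is \emph{$(\eps,\eta,q)$-concentrated} if for every unit vector $v$,
$$
\Pr\bigl(\bigl|\|\pi v\|^2-1\bigr|>t\eps\bigr)\le\eta\,t^{-q}\qquad\text{for }1\le t\le1/\eps .
$$
It is \emph{fully} $(\eps,\eta,q)$-concentrated if this holds for all $t\ge1$.
\end{definition}

\begin{theorem}\label{thm:general}
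There are absolute constants $A_1$ and $\eps_0>0$ with the following property. Let $p\ge1$, $k\ge1$, $0<\eps\le\eps_0$, and $q\ge A_1p$. Let $\pi$ be $(\eps,\eta,q)$-concentrated, and fully so if $p>2$. Then for every finite $X$, with probability at least $1-(2k)^{A_1}\eta$, all $k$-clusterings $\calC$ of $X$ satisfy
$$
(\cost_p\pi(\calC))^{1/p}\approx_{1+A_1\eps}(\cost_p\calC)^{1/p}.
$$
\end{theorem}

A bound on a single moment of $\|\pi v\|^2-1$ implies the hypothesis. For example, the sparse transform of Kane and Nelson~\cite{KN} preserves all $k$-means and $k$-medians costs with $O(\log(k/\delta)/\eps^2)$ rows and $O(\log(k/\delta)/\eps)$ nonzero entries per column (Appendix~\ref{app:fast}).

For $p\le2$ the theorem also applies to a map about which we know only that it has accuracy $\eps$ on each vector with failure probability $\delta(\eps/k)^{O(1)}$. For $k$-medians this failure probability cannot be made independent of $\eps$ (Proposition~\ref{prop:single}), so some decay in $t$ is needed in Definition~\ref{def:conc}. We do not determine the slowest decay that suffices.

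\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Objective & Dimension & Distortion\\
\hline
\cite{BZD} & $p=2$ & $O(k/\eps^2)$ & $2+\eps$\\
\cite{CEMMP} & $p=2$ & $O(k/\eps^2)$ & $1+\eps$\\
\cite{CEMMP} & $p=2$ & $O(\log k/\eps^2)$ & $9+\eps$\\
\cite{MMR} & all $p$ & $O(p^2(\log k+p\log(1/\eps)+p^2)/\eps^2)$ & $1+\eps$\\
\cite{CW} & all $p$, optimal value only & $O(p^2(\log k+p\log(p/\eps))/\eps^2)$ & $1+\eps$\\
This paper & all $p$ & $\Theta(p^2(\log k+p)/\eps^2)$ & $1+\eps$\\
\hline
\end{tabular}
\caption{Oblivious bounds for $k\ge2$ and a small constant failure probability. Distortion refers to $\cost_p$, not to its $p$-th root.}
\label{fig:prior}
\end{figure}

\paragraph{Related work.}
Figure~\ref{fig:prior} lists earlier bounds. Boutsidis, Zouzias, and Drineas~\cite{BZD} gave the first one that is independent of $|X|$, and Cohen, Elder, Musco, Musco, and Persu~\cite{CEMMP} improved it. Becchetti et al.~\cite{BBCGS} obtained distortion $1+\eps$ for $k$-means with a dimension that is logarithmic in $k$ and doubly logarithmic in $|X|$.

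The closest work is~\cite{MMR}; the figure shows the finer form of the bound proved there. Charikar and Waingarten~\cite{CW} used coresets to improve the dependence on $p$ for Gaussian maps, when only the optimal value has to be preserved. Both bounds contain a $\log(1/\eps)$ term. Related results are known for Wasserstein barycenters~\cite{ISZ}, discrete centers~\cite{JKSSY}, and min-sum clustering~\cite{DK}.

The lower bound $\Omega(\log(1/\delta)/\eps^2)$ holds already for a single vector~\cite{JW,KMN}, and it was observed in~\cite{MMR} that $\Omega(\log k/\eps^2)$ follows from the theorem of Larsen and Nelson~\cite{LN}. The main addition in Theorem~\ref{thm:lower} is the term $p^3/\eps^2$.

\subsection{Proof Overview}

We take two ideas from~\cite{MMR}: to compare costs through weighted $k$-means objectives, and to move rare outliers to their centers in a fixed optimal solution. The argument there discards all pairs whose distortion exceeds $1+\eps$. It needs such pairs to have probability polynomially small in $\eps$, which causes the $\log(1/\eps)$ term. We discard only vectors that are distorted by a constant factor, and we use linearity to add up the smaller errors.

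\medskip\noindent\textbf{Reweighting.}
The optimal center $z$ of a cluster is its mean under the weights $w_x=\|x-z\|^{p-2}$. We therefore study the effect of $\pi$ on the weighted variance $\sum w_x\|x-z\|^2$. For $p>2$, H\"older's inequality is enough. For $p<2$, most of the weight may lie on a tiny group of points close to $z$. The clustering is chosen after $\pi$, so this may be a group on which $\pi$ behaves badly.

\medskip\noindent\textbf{Anchors.}
We fix sets of anchors $N_0\subset N_1\subset\cdots$, which are density nets in the sense of Chan, Dinitz, and Gupta~\cite{CDG}. Their sizes grow doubly exponentially, as in generic chaining~\cite{Tal}. We cut each cluster into shells around $z$ and describe the $j$-th shell relative to one anchor from $N_j$. A union bound over the anchors multiplies the error by a small power of $|N_j|$, while the shell's share of the cost is a larger negative power of $|N_j|$. This controls the variance within each shell.

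\medskip\noindent\textbf{Witnesses.}
The main difficulty is the variance between shells, because differences of anchors need not be short. However, $z$ is a mean, so the relevant combination of anchors is close to an average of data vectors. Such averages are preserved simultaneously, with no union bound over anchors. For each combination in a suitable net we fix the best nearby average, its \emph{witness}, before $\pi$ is drawn. The union bound then affects only the short residual.

\medskip\noindent\textbf{Outliers.}
Without a tail assumption, an outlier may be mapped very far from its center. We bound the total displacement by applying $\pi$ to sums with random signs, in the spirit of the Maurey--Nikishin factorization theorems (see~\cite{Woj}). For $p=2$, this bound and the triangle inequality give only error $\sqrt\eps$. To get error $\eps$, we show that only a fixed short list of distance scales matters, and that the outliers are negligible at those scales.

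\section{Preliminaries}

We write $a\lesssim b$ if $a=O(b)$ with an absolute constant, and $a_+=\max(a,0)$. We drop the subscript in $\cost_p$. Datasets may be multisets. This changes none of our statements: costs are continuous in the points, so a guarantee for sets passes to multisets by perturbation and Fatou's lemma. Let
$$
Q(u,v)=\langle\pi u,\pi v\rangle-\langle u,v\rangle,\qquad Q(v)=Q(v,v).
$$
We use two identities that hold for every quadratic form. If a group of points has weights $w_x$, total weight $W>0$, and weighted mean $z$, then
\begin{equation}\label{eq:pairs}
\sum_x w_xQ(x-z)=\frac1{2W}\sum_{x,y}w_xw_yQ(x-y).
\end{equation}
If two groups with total weights $W,W'$ and means $z,z'$ are merged, then the value of \eqref{eq:pairs} for the union is the sum of its values for the two groups plus
\begin{equation}\label{eq:merge}
\frac{WW'}{W+W'}\,Q(z-z').
\end{equation}

\begin{lemma}\label{lem:inner}
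If $\pi$ is $(\eps,\eta,q)$-concentrated and $a,a'$ are unit vectors, then $\Pr(|Q(a,a')|>t\eps)\le2\eta t^{-q}$ for $1\le t\le1/\eps$. If $\pi$ is fully concentrated, this holds for all $t\ge1$.
\end{lemma}
\begin{proof}
We have $4Q(a,a')=Q(a+a')-Q(a-a')$ and $\|a+a'\|^2+\|a-a'\|^2=4$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $\pi$ is $(\eps,\eta,q)$-concentrated and $v_1,\dots,v_n$ are fixed vectors, then $|\sum_iQ(v_i)|\le576\,\eps\sum_i\|v_i\|^2$ with probability at least $1-288\eta$.
\end{lemma}
\begin{proof}
Assume $\sum\|v_i\|^2=1$, and let $v=\sum\pm v_i$ with independent random signs. Fix a map $\pi$ that violates the inequality. Then $Y=Q(v)$ is a quadratic polynomial in the signs with $|\E Y|>576\eps$. Bonami's lemma~\cite[Section 9.1]{OD} gives $\E Y^4\le81(\E Y^2)^2$. By the Paley--Zygmund inequality, $|Y|>288\eps$ with probability at least $1/144$. Also, $\Pr(\|v\|^2>288)\le1/288$. Hence $|Q(v)|>\eps\|v\|^2$ with probability at least $1/288$ over the signs. Over both $\pi$ and the signs, this event has probability at most $\eta$.
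\end{proof}

\paragraph{Setting for Theorem~\ref{thm:general}.}
We may assume that the points of $X$ are distinct. We may also assume that $k<|X|$, since the partition into singletons has cost zero before and after the map. The optimal cost is then positive, and we scale it to $1$. Thus $\cost\calC\ge1$ for every $k$-clustering $\calC$ of $X$.

Let $N_0$ be the set of centers of an optimal clustering, let $c(x)$ be a point of $N_0$ nearest to $x$, and put
$$
r_x=\|x-c(x)\|,\qquad\mu(x)=r_x^p .
$$
Then $\mu$ is a probability measure on $X$. If $r_x>0$, let $a_x=(x-c(x))/r_x$; otherwise let $a_x=0$.

Let $K=5k$. Call an event \emph{likely} if it fails with probability at most $K^{O(1)}\eta$. We always assume that $\eps$ is below a small absolute constant. A unit vector $a$ is \emph{tame} if $|Q(a)|\le1/2$, and \emph{wild} otherwise. A fixed unit vector is wild with probability at most
$$
\eta(2\eps)^q\le\beta:=\eta\,\eps^{q/2}.
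$$
No exponent written as $O(1)$ depends on $q$. Since $q$ is sufficiently large, an event that fails with probability at most $(K/\eps)^{O(1)}\beta$ is likely.

\section{Concentrated maps preserve clustering costs}

Here we prove Theorems~\ref{thm:general} and~\ref{thm:main}. The case $p\le2$ rests on two theorems whose proofs occupy Sections~\ref{sec:variance} and~\ref{sec:outliers}.

\subsection{Theorems~\ref{thm:variance} and~\ref{thm:outliers}}

\begin{definition}
A random set $B\subset X$, determined by $\pi$, is an \emph{outlier set} if it contains every $x$ for which $r_x>0$ and $a_x$ is wild, and $\Pr(x\in B)\le4(K/\eps)^{32}\beta$ for every $x\in X$.
\end{definition}

Given $B$, let $X'$ be the multiset obtained by moving each $x\in B$ to $c(x)$. A clustering $\calC$ of $X$ becomes a clustering $\calC'$ of $X'$. For $x\in X'$, the symbols $c(x)$, $r_x$, and $\mu(x)$ refer to the new position. In particular, a moved point has $r_x=\mu(x)=0$.

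\begin{theorem}\label{thm:variance}
Let $p\le2$. There is an outlier set for which the following event is likely. Take any $k$-clustering of $X'$ and any positive weights $w_x$. Let $z(x)$ be the weighted mean of the cluster of $x$, and let $\rho_x=\|x-z(x)\|$. If $\kappa>0$ satisfies
\begin{equation}\label{eq:weights}
w_x\cdot\max(\rho_x,\eps r_x)^{2-p}\le\kappa\qquad\text{for all }x\in X',
\end{equation}
then
$$
\Bigl|\sum_{x\in X'}w_xQ(x-z(x))\Bigr|\lesssim\eps\Bigl(\kappa+\sum_{x\in X'}w_x\rho_x^2\Bigr).
$$
\end{theorem}

\begin{theorem}\label{thm:outliers}
Let $p\le2$ and let $B$ be an outlier set. It is likely that all $k$-clusterings $\calC$ of $X$ satisfy
$$
|\cost\calC-\cost\calC'|\lesssim\eps\cost\calC
\quad\text{and}\quad
|\cost\pi(\calC)-\cost\pi(\calC')|\lesssim\eps\bigl(\cost\pi(\calC')+1\bigr).
$$
\end{theorem}

\subsection{Costs are preserved for $p\le2$}

\begin{proof}[Proof of Theorem~\ref{thm:general} for $p\le2$]
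Assume the events of Theorems~\ref{thm:variance} and~\ref{thm:outliers}, and fix $\calC$. Since $\cost\calC\ge1$, it suffices to show that $|\cost\pi(\calC')-\cost\calC'|\lesssim\eps(\cost\calC'+1)$.

We smooth the objective and interpolate between the two spaces. For $x\in X'$, choose $h_x>0$ with $h_x\ge\eps r_x$ and $\sum h_x^p\le(2\eps)^p$. For $t\in[0,1]$, let
$$
\|v\|_t^2=\|v\|^2+tQ(v)=(1-t)\|v\|^2+t\|\pi v\|^2,\qquad
F(t)=\sum_{C\in\calC'}\inf_{z\in\R^m}\sum_{x\in C}\bigl(\|x-z\|_t^2+h_x^2\bigr)^{p/2}.
$$
Optimal centers for $\pi(\calC')$ can be taken in the image of $\pi$. So, by Minkowski's inequality, $F(0)^{1/p}$ and $F(1)^{1/p}$ are within $2\eps$ of $(\cost\calC')^{1/p}$ and $(\cost\pi(\calC'))^{1/p}$, respectively. It remains to prove that $|F(1)-F(0)|\lesssim\eps(F(0)+1)$.

Fix $t<1$. Let $z(x)$ be the minimizer in $F(t)$ for the cluster of $x$, and let
$$
w_x=\bigl(\|x-z(x)\|_t^2+h_x^2\bigr)^{p/2-1},\qquad \Err=\sum_xw_xQ(x-z(x)).
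$$
The gradient vanishes at a minimizer, so $z(x)$ is the weighted mean of its cluster. Since $\|v\|_t^2\ge(1-t)\|v\|^2$, condition \eqref{eq:weights} holds with $\kappa=(1-t)^{-1/2}$. Moreover,
$$
\sum_xw_x\rho_x^2=\sum_xw_x\|x-z(x)\|_t^2-t\Err\le F(t)+|\Err| .
$$
As $\eps$ is small, Theorem~\ref{thm:variance} yields $|\Err|\lesssim\eps(F(t)+\kappa)$. Now use the same centers at another parameter $s\in[0,1]$. By concavity of $y\mapsto y^{p/2}$,
\begin{equation}\label{eq:step}
F(s)\le F(t)+\tfrac p2(s-t)\Err\le F(t)+O(\eps)\,|s-t|\,\bigl(F(t)+(1-t)^{-1/2}\bigr).
\end{equation}
Taking $t=0$ gives $F(s)\le F(0)+O(\eps)(F(0)+1)$ for all $s\in[0,1]$, which is one direction.

For the other, let $t_n=1-2^{-n}$. Apply \eqref{eq:step} with $s=t_{n-1}$ and $t=t_n$, and use the bound $F(t_n)\lesssim F(0)+1$ just proved:
$$
F(t_{n-1})\le F(t_n)+O(\eps)\,2^{-n}\bigl(F(0)+2^{n/2}\bigr).
$$
Summing gives $F(0)\le F(t_n)+O(\eps)(F(0)+1)$ for all $n$. Finally, $F$ is an infimum of continuous functions, so $\limsup_nF(t_n)\le F(1)$.
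\end{proof}

\subsection{Costs are preserved for $p>2$}

\begin{proof}[Proof of Theorem~\ref{thm:general} for $p>2$]
Since $q\ge2p$, Lemma~\ref{lem:inner} gives, for unit vectors $a,a'$,
$$
\E\bigl(|Q(a,a')|-\eps\bigr)_+^p\le\eps^p\int_1^\infty p\,t^{p-1}\cdot2\eta t^{-q}\,dt\le2\eta\eps^p .
$$
Let $\zeta_x$ be the maximum of $|Q(a_x,a)|$, where $a$ is either $a_x$ or the direction of the difference of two points of $N_0$. Let $\xi_{xy}=(|Q(a_x,a_y)|-\eps)_+$. By Markov's inequality and a union bound, with probability $1-O(k^2\eta)$ we have $|Q(c-c')|\le\eps\|c-c'\|^2$ for all $c,c'\in N_0$, and
$$
\sum_x\mu(x)\zeta_x^p\le(2\eps)^p,\qquad\sum_{x,y}\mu(x)\mu(y)\xi_{xy}^p\le\eps^p/k^2 .
$$
Assume these bounds and fix $\calC$. Let $p^*=p/(p-2)$. For weights $w\ge0$, put $V_w(\calC)=\sum_{C}\min_z\sum_{x\in C}w_x\|x-z\|^2$. Then
$$
(\cost\calC)^{2/p}=\max\{V_w(\calC):w\ge0,\ \|w\|_{p^*}\le1\}.
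$$
Indeed, ``$\ge$'' is H\"older's inequality. Equality holds when $w_x$ is proportional to the $(p-2)$-th power of the distance from $x$ to the optimal center of its cluster, because that center is then the weighted mean. The same formula holds for $\pi(\calC)$. So it suffices to show that $|V_w(\pi(\calC))-V_w(\calC)|\lesssim\eps(\cost\calC)^{2/p}$ whenever $\|w\|_{p^*}\le1$.

By H\"older's inequality, $\sum w_xr_x^2\le1$ and $\sum w_xr_x^2\zeta_x^2\le4\eps^2$. Write
$$
[g]=\sum_C\frac1{2W_C}\sum_{x,y\in C}w_xw_y\,g(x,y),
$$
where the sum is over clusters of total weight $W_C>0$. By \eqref{eq:pairs}, we must bound $[Q(x-y)]$. With $f_x=x-c(x)$ and $\Delta=c(x)-c(y)$,
$$
Q(x-y)=Q(\Delta)+2Q(\Delta,f_x-f_y)+\bigl(Q(f_x)+Q(f_y)\bigr)-2Q(f_x,f_y).
$$
By the triangle inequality, $G:=[\|\Delta\|^2]\le(V_w(\calC)^{1/2}+1)^2\le4(\cost\calC)^{2/p}$. The first term contributes at most $\eps G$ in absolute value. By Cauchy--Schwarz, the second contributes $O(\eps\sqrt G)$ and the third at most $\sum w_xr_x^2\zeta_x\le2\eps$.

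For the fourth, use $|Q(f_x,f_y)|\le r_xr_y(\eps+\xi_{xy})$. We have $[2\eps r_xr_y]\le\eps$. By Cauchy--Schwarz and H\"older,
$$
[2r_xr_y\xi_{xy}]\le\sum_C\Bigl(\sum_{x,y\in C}w_xw_yr_x^2r_y^2\xi_{xy}^2\Bigr)^{1/2}
\le\sum_C\|w|_C\|_{p^*}\Bigl(\frac{\eps^p}{k^2}\Bigr)^{1/p}\le\eps,
$$
since $\sum_C\|w|_C\|_{p^*}\le k^{2/p}$. As $\cost\calC\ge1$, the total is $O(\eps)(\cost\calC)^{2/p}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps'$ be a small absolute constant times $\eps/p$, so that $\eps'\le\eps_0$ and $(1+A_1\eps')^p\le1+\eps$. Let $v$ be a unit vector with $|Q(v)|>s$. If $s\le1$, then $\|\pi v\|\not\approx_{1+s/3}1$. If $s>1$, then $\|\pi v\|\ge1+\sqrt s/3$. Hence, for some $\lambda=\Omega(\eps'^2d)$,
$$
\Pr(|Q(v)|>t\eps')\le e^{-\lambda t}\le e^{-\lambda}t^{-\lambda}.
$$
This holds for $1\le t\le1/\eps'$ in every JL family, and for all $t\ge1$ in a sub-Gaussian-tailed one. If $A$ is large enough, \eqref{eq:dim} gives $\lambda\ge A_1p$ and $(2k)^{A_1}e^{-\lambda}\le\delta$. Apply Theorem~\ref{thm:general} with parameters $(\eps',e^{-\lambda},\lambda)$.
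\end{proof}

\section{Weighted variances}\label{sec:variance}

This section proves Theorem~\ref{thm:variance}. Nothing in Section~\ref{sec:atoms} depends on $\pi$ or on the clustering.

\subsection{Anchors, atoms, and witnesses}\label{sec:atoms}

Let $M_j=K^{2^j}$, and let $J$ be the least $j\ge2$ with $M_j\ge\eps^{-16}$. Put $\Lambda_0=\Lambda_1=1$ and $\Lambda_j=M_j^{1/16}$ for $j\ge2$. Note that $M_J\le(K/\eps)^{32}$ and $\Lambda_J\ge1/\eps$. The next lemma is the usual construction of density nets~\cite{CDG}.

\begin{lemma}\label{lem:nets}
There are sets $N_0\subset N_1\subset\dots\subset N_J$ with $|N_j|\le2M_j$ such that, for all $1\le j\le J$ and $z\in\R^m$,
$$
\mu\{x\in X:\|x-z\|<\dist(z,N_j)/3\}<1/M_j .
$$
\end{lemma}
\begin{proof}
As long as possible, choose a subset of $X$ of least diameter among those that have measure at least $1/M_j$ and avoid the subsets already chosen. At most $M_j$ subsets are chosen. Obtain $N_j$ by adding one point of each to $N_{j-1}$. Suppose that a closed ball of radius $\rho$ around $z$ has measure at least $1/M_j$. Then it meets a chosen subset, and the first one that it meets has diameter at most $2\rho$. Thus $\dist(z,N_j)\le3\rho$.
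\end{proof}

An \emph{atom} $a$ is a labeled unit vector with a level $j$ and a mass $\sigma_a>0$. We put $\Lambda_a=\Lambda_j$. The \emph{price} of a formal combination $\sum_a\theta_aa$ is
$$
\sum_a\Lambda_a|\theta_a|+\Bigl(\sum_a\theta_a^2/\sigma_a\Bigr)^{1/2},
$$
which is a norm of the coefficient vector. We begin with two kinds of atoms.
\begin{itemize}
\item For $x\in X$ with $r_x>0$, $0\le j\le J$, and $b\in N_j\setminus\{x\}$, the direction of $x-b$ is a \emph{private atom} of $x$. It has level $j$ and mass $M_j\mu(x)$.
\item For distinct $c,c'\in N_0$, the direction of $c-c'$ is a \emph{center atom}. It has level $0$ and mass $1$.
\end{itemize}
Let $\|u\|_*$ be the least price of a combination of private and center atoms that equals $u$, or $\infty$ if there is none. Since $\|u\|_*\ge\|u\|$, the formula
$$
\|v\|_{(j)}=\min_u\bigl(\|u\|_*+\Lambda_j\|v-u\|\bigr)
$$
defines a norm on $\R^m$.

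For $1\le j\le J$, an \emph{anchor space of level $j$} is the span of $b_1-b_0,\dots,b_j-b_0$ for some choice of $b_i\in N_i$. In each such space, take a $1/2$-net of the unit sphere of $\|\cdot\|_{(j)}$, with respect to that norm and of size at most $5^j$. For each net vector $v$, fix a minimizer $u_v$ in the definition of $\|v\|_{(j)}$, and fix a combination of private and center atoms of price at most $1$ that equals $u_v$. This combination is the \emph{witness} of $v$. We now add a third kind of atom.
\begin{itemize}
\item If $v\ne u_v$, the direction of $v-u_v$ is a \emph{residual atom}. It has level $j$ and mass $1$.
\end{itemize}
The number of net vectors at level $j$ is at most $5^j\prod_{i\le j}2M_i\le10^jM_j^2\le M_j^3$. Therefore the atoms of level $j$ have total mass at most $2M_j^3$, and all atoms together have mass at most $4M_J^3$.

\subsection{The action of the map on atoms}

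Let $B$ be the set of points that have a wild private atom. Each point has at most $4M_J$ private atoms, and $a_x$ is among them if $r_x>0$. So $B$ is an outlier set. For atoms $a,a'$, let
$$
\xi(a,a')=\bigl(|Q(a,a')|-3\eps\Lambda_a\Lambda_{a'}\bigr)_+ .
$$

\begin{lemma}\label{lem:event}
The following event is likely.
\begin{enumerate}
\item[(a)] All center atoms and residual atoms are tame.
\item[(b)] $\sum_{a,a'\text{ tame}}\sigma_a\sigma_{a'}\,\xi(a,a')^2\le\eps^2$ and $\sum_{a\text{ tame}}\sigma_a\,\xi(a,a)^2\le\eps^2$.
\item[(c)] For every witness $\sum\theta_aa$, the vector $h=\sum_{a\text{ wild}}\theta_aa$ satisfies $\|h\|+\|\pi h\|\le\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) fails with probability at most $4M_J^3\beta$.

For (b), note that $|Q(a,a')|\le3$ when both atoms are tame. Together with Lemma~\ref{lem:inner}, this gives, for \emph{every} $t\ge1$,
$$
\Pr\bigl(a,a'\text{ are tame and }|Q(a,a')|>3t\eps\bigr)\le2\eta t^{-q}.
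$$
Integrating, we find that the expectation of $\xi(a,a')^2$ on the event that both atoms are tame is $O(\eta\eps^2(\Lambda_a\Lambda_{a'})^{2-q})$. For $q\ge66$,
$$
\sum_a\sigma_a\Lambda_a^{2-q}\le\sum_j2M_j^3\Lambda_j^{2-q}\lesssim K^6 .
$$
By Markov's inequality, (b) fails with probability $O(K^{12}\eta)$.

For (c), Lemma~\ref{lem:trace} shows that $\sum_a\sigma_a\|\pi a\|^2\le8M_J^3$ is likely. In that case, by Cauchy--Schwarz,
$$
\|h\|+\|\pi h\|\le5M_J^{3/2}\Bigl(\sum_{a\text{ wild}}\theta_a^2/\sigma_a\Bigr)^{1/2}.
$$
The witness does not depend on $\pi$ and has price at most $1$, so the last sum has expectation at most $\beta$. There are at most $2M_J^3$ witnesses. Markov's inequality and a union bound add $O(M_J^6\beta/\eps^2)$ to the failure probability.
\end{proof}

For the rest of the section, assume the event of Lemma~\ref{lem:event}. Define a norm that depends on $\pi$:
$$
\|v\|_\pi=\inf\Bigl\{\operatorname{price}(\theta)+\frac{\|h\|+\|\pi h\|}{\eps}\ :\ v=\sum_{a\text{ tame}}\theta_aa+h\Bigr\}.
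$$
Here atoms of all three kinds may be used.

\begin{lemma}\label{lem:norm}
Every $v\in\R^m$ satisfies $|Q(v)|\le4\eps\|v\|_\pi^2$. If $v$ lies in an anchor space of level $j$, then $\|v\|_\pi\le8\|v\|_{(j)}$.
\end{lemma}
\begin{proof}
Let $v=u+h$, where $u$ is a combination of tame atoms of price $P$ and $\|h\|+\|\pi h\|=\eps H$. By (b) and Cauchy--Schwarz,
$$
|Q(u)|\le\sum_{a,a'}|\theta_a\theta_{a'}|\bigl(3\eps\Lambda_a\Lambda_{a'}+\xi(a,a')\bigr)\le4\eps P^2 .
$$
Both $\|u\|$ and $\|\pi u\|$ are at most $2P$. Hence $|Q(v)|\le4\eps P^2+4\eps PH+\eps^2H^2\le4\eps(P+H)^2$.

For a net vector $v$, part (c) gives $\|u_v\|_\pi\le2$. Since $\Lambda_j\|v-u_v\|\le1$, part (a) gives $\|v-u_v\|_\pi\le2$. So the maximum $T$ of $\|\cdot\|_\pi$ on the unit sphere of $\|\cdot\|_{(j)}$ in the anchor space satisfies $T\le4+T/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:variance}}

\begin{proof}
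Fix the clustering and the weights, and let $V=\sum_xw_x\rho_x^2$. Every $x\in X'$ with $r_x>0$ is an unmoved point whose private atoms are tame. Lemma~\ref{lem:nets} holds for $X'$ as well, since moved points have measure zero.

\paragraph{Shells.}
Consider a cluster $C$ with weighted mean $z$. Let $b_j$ be a point of $N_j$ nearest to $z$, and let $\tau_j=\|z-b_j\|$. Then $\tau_0\ge\tau_1\ge\cdots\ge\tau_J$. Put $x\in C$ in the shell $S_j$, where $j$ is the least index below $J$ with $\tau_j\le3\rho_x$. If there is no such index, put $x$ in $S_J$. Write $S_{\ge j}=S_j\cup\dots\cup S_J$. We suppress the dependence of these objects on $C$.

If $x\in S_{\ge1}$, then $\rho_x<\tau_0/3$. Since $|r_x-\tau_0|\le\rho_x$, we get
\begin{equation}\label{eq:deep}
\rho_x\le r_x/2\quad\text{and}\quad\tau_0\le3r_x/2\qquad(x\in S_{\ge1}).
\end{equation}
For $j\ge2$, Lemma~\ref{lem:nets} gives $\sum_C\mu(S_{\ge j})\le k/M_{j-1}\le M_j^{-1/4}$. For $j\le1$, this sum is at most $1$. Therefore
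\begin{equation}\label{eq:mass}
\sum_C\sum_j\Lambda_j^3\,\mu(S_{\ge j})\lesssim1 .
\end{equation}

For $x\in S_j$, write $e_x=x-b_j=f_x+g_x$ as follows. If $j=0$, let $f_x=x-c(x)$ and $g_x=c(x)-b_0$. If $j\ge1$, let $f_x=e_x$ and $g_x=0$. Thus $f_x$ is zero or a multiple of a level-$j$ private atom of $x$, and $g_x$ is zero or a multiple of a center atom. We claim that
\begin{equation}\label{eq:fg}
w_x\|f_x\|^2\le16\kappa\Lambda_j\,\mu(x)\qquad\text{and}\qquad\|g_x\|\le8\rho_x .
\end{equation}
In each of the following cases, this follows from \eqref{eq:weights}.
\begin{itemize}
\item If $j=0$, then $\|f_x\|=r_x\le\|x-b_0\|\le4\rho_x$.
\item If $0<j<J$, then $\|f_x\|\le4\rho_x$ and $\rho_x\le r_x$.
\item If $j=J$, then $\|f_x\|\le\rho_x+\tau_0\le2r_x$ by \eqref{eq:deep}, and $\eps^{p-2}\le1/\eps\le\Lambda_J$.
\end{itemize}
Combining \eqref{eq:mass} and \eqref{eq:fg}, and recalling that $g_x=0$ outside $S_0$, we obtain
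\begin{equation}\label{eq:energy}
\sum_C\sum_j\sum_{x\in S_j}w_x\Lambda_j^2\bigl(\|f_x\|+\|g_x\|\bigr)^2\lesssim\kappa+V .
\end{equation}

From now on, sums over shells omit the empty ones. Let $W_j$ be the weight of $S_j$, let $y_j$ be its weighted mean, and let $\bar e_j=y_j-b_j$. Put $W_{<j}=\sum_{i<j}W_i$. For any other sequence, the subscript $<j$ denotes the average of the earlier terms with weights $W_i$; for example, $y_{<j}=\sum_{i<j}W_iy_i/W_{<j}$. Let
$$
D_j=y_j-y_{<j},\qquad\omega_j=\frac{W_jW_{<j}}{W_j+W_{<j}}\le\min(W_j,W_{<j}).
$$
Terms containing $\omega_j$ are omitted for the first nonempty shell, so they all have $j\ge1$. Merging the shells one at a time and using \eqref{eq:merge}, we get
\begin{equation}\label{eq:three}
\sum_{x\in C}w_xQ(x-z)=\sum_{x\in C}w_xQ(e_x)-\sum_jW_jQ(\bar e_j)+\sum_j\omega_jQ(D_j).
\end{equation}
We show that each of the three sums, added over all clusters, is $O(\eps(\kappa+V))$ in absolute value.

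\paragraph{The first sum: individual points.}
For a tame atom $a$, let $\zeta_a^2=\xi(a,a)^2+\sum_{a'}\xi(a,a')^2$, where $a'$ ranges over the center atoms. By Lemma~\ref{lem:event}, $\sum_a\sigma_a\zeta_a^2\le2\eps^2$, and $|Q(a')|\le4\eps$ for every center atom $a'$. Let $x\in S_j$ and let $a$ be the atom of $f_x$; take $\zeta_a=0$ if $f_x=0$. Then
\begin{align*}
|Q(e_x)|&\le4\eps\Lambda_j^2(\|f_x\|+\|g_x\|)^2+2\zeta_a\|f_x\|(\|f_x\|+\|g_x\|)\\
&\le5\eps\Lambda_j^2(\|f_x\|+\|g_x\|)^2+\zeta_a^2\|f_x\|^2/\eps .
\end{align*}
Different points have different private atoms, and $w_x\|f_x\|^2\le16\kappa\sigma_a$ by \eqref{eq:fg}. With \eqref{eq:energy}, this gives $\sum_xw_x|Q(e_x)|\lesssim\eps(\kappa+V)$.

\paragraph{The second sum: means of shells.}
Let $s_j$ be the price of the combination $\bar e_j=W_j^{-1}\sum_{x\in S_j}w_x(f_x+g_x)$. It uses only tame private and center atoms, so $s_j$ bounds both $\|\bar e_j\|_*$ and $\|\bar e_j\|_\pi$. We have
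$$
s_j\le\frac1{W_j}\sum_{x\in S_j}w_x\bigl(\Lambda_j\|f_x\|+2\|g_x\|\bigr)
+\frac1{W_j}\Bigl(\sum_{x\in S_j:\,f_x\ne0}w_x\cdot\frac{w_x\|f_x\|^2}{M_j\mu(x)}\Bigr)^{1/2}.
$$
By Cauchy--Schwarz and \eqref{eq:fg},
$$
W_js_j^2\lesssim\sum_{x\in S_j}w_x\Lambda_j^2(\|f_x\|+\|g_x\|)^2+\kappa\Lambda_j/M_j .
$$
There are at most $k$ clusters, and $k\sum_j\Lambda_j/M_j\lesssim1$. So \eqref{eq:energy} gives
\begin{equation}\label{eq:s}
\sum_C\sum_jW_js_j^2\lesssim\kappa+V .
\end{equation}
Lemma~\ref{lem:norm} now bounds the second sum.

\paragraph{The third sum: differences between shells.}
Write $D_j=v_j+u_j$, where $v_j=b_j-b_{<j}$ and $u_j=\bar e_j-\bar e_{<j}$. Both $\|u_j\|_*$ and $\|u_j\|_\pi$ are at most $s_j+s_{<j}$. The vector $v_j$ lies in an anchor space of level $j$. Also $\|v_j\|\le2\tau_0$, because every $b_i$ is within $\tau_0$ of $z$. Taking $u=-u_j$ or $u=0$ in the definition of $\|v_j\|_{(j)}$, we get
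$$
\|v_j\|_{(j)}\le\min\bigl\{s_j+s_{<j}+\Lambda_j\|D_j\|,\ 2\Lambda_j\tau_0\bigr\}.
$$
By both parts of Lemma~\ref{lem:norm}, and since $\min(\|D_j\|,\tau_0)^2\le\tau_0\|D_j\|$,
\begin{equation}\label{eq:D}
|Q(D_j)|\lesssim\eps\bigl(s_j^2+s_{<j}^2+\Lambda_j^2\,\tau_0\|D_j\|\bigr).
\end{equation}
By \eqref{eq:merge}, $\sum_j\omega_j(s_j-s_{<j})^2$ is the weighted variance of the numbers $s_j$, so it is at most $\sum_jW_js_j^2$. As $\omega_j\le W_j$, it follows that $\sum_j\omega_j(s_j^2+s_{<j}^2)\le5\sum_jW_js_j^2$. Thus \eqref{eq:s} handles the first two terms of \eqref{eq:D}.

For the last term, we use that $z$ is the weighted mean of $C$. This gives $W_{<j}(y_{<j}-z)=-\sum_{x\in S_{\ge j}}w_x(x-z)$, and so
$$
\omega_j\|D_j\|\le W_j\|y_j-z\|+W_{<j}\|y_{<j}-z\|\le2\sum_{x\in S_{\ge j}}w_x\rho_x .
$$
For these points, \eqref{eq:weights} and \eqref{eq:deep} give $w_x\rho_x\le\kappa r_x^{p-1}$ and $\tau_0\le3r_x/2$. Hence $\omega_j\tau_0\|D_j\|\le3\kappa\,\mu(S_{\ge j})$. By \eqref{eq:mass}, the last term of \eqref{eq:D} contributes $O(\eps\kappa)$ in total. This bounds the third sum in \eqref{eq:three} and completes the proof.
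\end{proof}

\section{Moving the outliers}\label{sec:outliers}

This section proves Theorem~\ref{thm:outliers}. Throughout, $p\le2$, and $r_x$ and $\mu(x)$ refer to the original positions. Let $\ell_x=\|\pi(x-c(x))\|$. If $x\notin B$, then $r_x/2\le\ell_x\le2r_x$. We first show that few points are stretched to any one given length.

\begin{lemma}\label{lem:scale}
Fix $t>0$ and $\gamma\in(0,1)$. The set $H=\{x:r_x\le t/8,\ \ell_x\ge t\}$ satisfies $\Pr(t^p|H|\ge\gamma)\lesssim\beta/\gamma$.
\end{lemma}
\begin{proof}
Sample each $x$ with $r_x\le t/8$ independently with probability $\nu=\min(1,t^p/64)$. Let $v$ be the sum of the vectors $x-c(x)$ over the sample, with independent random signs. Then $\E\|v\|^2\le\nu t^{2-p}\sum_xr_x^p\le t^2/64$.

Fix $\pi$ with $t^p|H|\ge\gamma$. The sample meets $H$ with probability at least $1-e^{-\nu|H|}\ge\gamma/128$. Order $H$, and condition on its first sampled element $x_0$. Now $\E\|v\|^2\le t^2/32$, so $\|v\|\le t/2$ with probability at least $7/8$. For any choice of the other random variables, at least one of the two signs of $x_0$ gives $\|\pi v\|\ge t$. Thus $\|\pi v\|\ge2\|v\|>0$ with conditional probability at least $3/8$. On the other hand, $v$ is independent of $\pi$, so this event has overall probability at most $\beta$.
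\end{proof}

Let $\calS$ consist of the nonzero distances between points of $N_0$ and the quantiles
$$
\min\bigl\{s:\mu\{x:r_x\le s\}\ge i\eps/k\bigr\},\qquad i=1,\dots,\lfloor k/\eps\rfloor .
$$
This is a fixed set of at most $K^2/\eps$ positive numbers. If an interval $I$ is disjoint from $\calS$, then $\mu\{x:r_x\in I\}\le\eps/k$.

\begin{lemma}\label{lem:outlier-event}
The following event is likely.
\begin{enumerate}
\item[(a)] $\mu(B)\le\eps^2$, and $\pi$ preserves the distances within $N_0$ up to a factor of $2$.
\item[(b)] $\sum_{x\in B}\ell_x^p\lesssim\eps$, and hence $\sum_{x\in X}\ell_x^p\lesssim1$.
\item[(c)] $\sum_{s\in\calS}s^p\,|\{x\in B:\ell_x\ge\eps^5s\}|\le\eps^9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma=\eps^{19}/|\calS|$. By Markov's inequality, $\mu(B)\le\gamma/128$ is likely. With a union bound over pairs in $N_0$, this gives (a).

For (b), note that $\ell_x^p\le\mu(x)(1+Q(a_x)_+)$ and $Q(a_x)_+=Q(a_x)+(-Q(a_x))_+$. By Lemma~\ref{lem:trace}, it is likely that $\sum_x\mu(x)Q(a_x)\le576\eps$. Since $-Q(a_x)\le1$,
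$$
\E(-Q(a_x)-\eps)_+\le\eps\int_1^{1/\eps}\eta t^{-q}\,dt\le\eta\eps .
$$
So it is also likely that $\sum_x\mu(x)(-Q(a_x))_+\le2\eps$. Then $\sum_{x\in B}\ell_x^p\le\mu(B)+578\eps$.

For (c), fix $s\in\calS$ and let $t=\eps^5s$. At most $64\mu(B)/t^p\le\gamma/(2t^p)$ points of $B$ have $r_x>t/8$. By Lemma~\ref{lem:scale}, except with probability $O(\beta/\gamma)$, at most $\gamma/(2t^p)$ points have $r_x\le t/8$ and $\ell_x\ge t$. The term for $s$ is then at most $\eps^{-10}\gamma$. Take a union bound over $\calS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Assume the event of Lemma~\ref{lem:outlier-event}. By Minkowski's inequality, $(\cost\calC)^{1/p}$ and $(\cost\calC')^{1/p}$ differ by at most $\mu(B)^{1/p}\le\eps$. This proves the first assertion.

For the second, start with either one of $\pi(\calC)$ and $\pi(\calC')$, together with its optimal centers, and let $Z$ be its cost. It suffices to find centers of cost at most $Z+O(\eps)(Z+1)$ for the other one. Let $v_x\in\{\pi x,\pi c(x)\}$ be the position of $x$ in the clustering we start with.

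\paragraph{Step 1: adjusting the centers.}
Let $u$ be the center of a cluster. Choose $c\in N_0$ to minimize $R=\|u-\pi c\|$. If $R>0$ and the interval $[\eps^3R,R/\eps^3]$ is disjoint from $\calS$, replace $u$ by $\pi c$. Suppose we do so. Consider a point $x$ of the cluster and its new distance $\rho=\|v_x-\pi c\|$ to the center.

If $\rho\le R/2$, the distance has not increased. If $\rho\ge R/\eps$, it has increased by a factor of at most $1/(1-\eps)$. Suppose that $R/2<\rho<R/\eps$. By the condition on $R$, the distance $D=\|\pi c(x)-\pi c\|$ is at least $R/(2\eps^3)$ or at most $2\eps^3R$.
\begin{itemize}
\item In the first case $\ell_x\ge D-\rho\ge\rho/\eps$, so $\rho^p\le\eps\ell_x^p$.
\item In the second case $D\le\rho/2$, so $v_x=\pi x$ and $\rho/2\le\ell_x\le2\rho$. If $x\in B$, we use $\rho^p\le4\ell_x^p$. If $x\notin B$, then $\rho^p\le16\mu(x)$ and $r_x\in[R/8,4R/\eps]$. This interval is disjoint from $\calS$, so such points have measure at most $\eps/k$.
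\end{itemize}
Summing over the clusters and using (b), we see that Step 1 adds $O(\eps)(Z+1)$ to the cost.

\paragraph{Step 2: switching the outliers.}
Let $u$ now be the adjusted center of the cluster of $x$, define $R$ and $D$ for it as above, and let $R_x=\|u-\pi c(x)\|$. Then $\max(R,D/2)\le R_x\le R+D$. By Step 1, either $R_x=0$ or $\eps^4s\le R_x\le s/\eps^4$ for some $s\in\calS$.

Switch every $x\in B$ to the other of its two positions. There are three cases.
\begin{itemize}
\item If $\ell_x\le\eps R_x$, the cost of $x$ changes by a factor of $1+O(\eps)$.
\item If $\ell_x\ge R_x$, its new cost is at most $4\ell_x^p$. By (b), these costs add up to $O(\eps)$.
\item Otherwise, $\ell_x\ge\eps^5s$ and the new cost is at most $(2R_x)^p\le4\eps^{-8}s^p$. By (c), these costs add up to at most $4\eps$.
\end{itemize}
So Step 2 also adds $O(\eps)(Z+1)$ to the cost.
\end{proof}

\section{Lower bounds}

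\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
We may assume that $m\ge1000d$. As in~\cite{KMN}, we test the map on random vectors. By averaging, \eqref{eq:goal} also holds for a random multiset $X$ that is independent of $\pi$. Let $b$ be a uniformly random unit vector, and let $x_1,x_2,\dots$ be independent uniformly random unit vectors in $b^\perp$. Put $\tau=100\eps/p\le1$.

Let $P$ be the orthogonal projection onto the row space of $\pi$. Call the pair $(\pi,b)$ \emph{typical} if $0.9\le\|\pi b\|\le1.1$ and $\|Pb\|^2\le10d/m$. By \eqref{eq:goal} for $X=\{0,b\}$ and Markov's inequality, this has probability at least $1/2$. Let $g=\pi^{T}\pi b$. Then $\|\pi b\|^2=\langle g,b\rangle=\langle g,Pb\rangle\le\|g\|\|Pb\|$. So, for a typical pair, the component of $g$ in $b^\perp$ has squared length at least
$$
\frac{0.9^4\,m}{10d}-1.1^4\ge\frac m{20d}.
$$
For $0\le t\le1/2$, a coordinate of a random unit vector in $\R^{m-1}$ is at least $t$ with probability at least $e^{-O(1+mt^2)}$; to see this, integrate its density over $[t,t+m^{-1/2}]$. Since $\langle\pi x_i,\pi b\rangle=\langle x_i,g\rangle$, we conclude the following. Given a typical pair, the events
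$$
\langle\pi x_i,\pi b\rangle\ge\tau
$$
are independent, and each has probability at least $\alpha=e^{-O(1+\tau^2d)}$. Call $i$ \emph{tilted} if its event occurs. We show that $\alpha\le8\delta/k$, and that $\alpha<2^{-p}$ if $p\ge10$. As $\delta$ is small, these bounds imply $\tau^2d\gtrsim p+\log(k/\delta)$, which is the theorem.

\paragraph{The dependence on $k$ and $\delta$.}
Let $X=\{b,-b,x_1,\dots,x_{k-1}\}$. Consider the clusterings that consist of one pair and $k-1$ singletons. If their costs are preserved, then $\|\pi(x_i\pm b)\|^2$ is within a factor of $(1+\eps)^{2/p}$ of $2$ for both signs, and so no $i$ is tilted. Hence
$$
\delta\ge\tfrac12\bigl(1-(1-\alpha)^{k-1}\bigr)\ge\tfrac14\min\{1,(k-1)\alpha\},
$$
which gives $\alpha\le8\delta/k$.

\paragraph{The dependence on $p$.}
Let $p\ge10$, and suppose that $\alpha\ge2^{-p}$. Let $X$ consist of $\pm x_1,\dots,\pm x_n$ and $L$ copies of each of the two \emph{heavy} points $0$ and $3b$. Suppose a cluster consists of $L$ copies of one point and at most $2n$ other points. By Minkowski's inequality, placing its center at the repeated point increases its cost by a factor of at most $(1+(2n/L)^{1/p})^p$. Choose $L$ so that this factor is at most $1+\eps$.

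If $n$ is large, then with probability at least $1/4$ the pair $(\pi,b)$ is typical and at least $2^{-p}n/2$ indices are tilted. Since $\delta<1/4$, we can fix such an outcome in which all costs are preserved. The clustering that separates the copies of $3b$ from the rest shows that $2\sum_i\|\pi x_i\|^p\le2(1+\eps)^2n\le4n$. So at most $2n4^{-p}$ indices have $\|\pi x_i\|>4$. Let $S$ be the set of tilted indices with $\|\pi x_i\|\le4$. Then $|S|\ge2^{-p}n/4$.

Let $\calC_\pm$ be the clustering that puts the points $\mp x_i$, $i\in S$, with the copies of $3b$, and all remaining points with the copies of $0$. The isometry that fixes $b$ and negates $b^\perp$ shows that $\cost\calC_+=\cost\calC_-$. With centers at the images of the heavy points, $\pi(\calC_\pm)$ costs $Y_0+Y_\pm$, where $Y_0\le4n$ is the same for both signs and
$$
Y_\pm=\sum_{i\in S}\|3\pi b\pm\pi x_i\|^p .
$$
Therefore $Y_0+Y_+\le(1+\eps)^3(Y_0+Y_-)$.

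For $i\in S$, we have $\|3\pi b+\pi x_i\|\ge2.7$, so $Y_+\ge1.35^pn/4\ge Y_0$. Also, $\|3\pi b-\pi x_i\|\le7.3$, so
$$
\|3\pi b+\pi x_i\|^2\ge\|3\pi b-\pi x_i\|^2+12\tau\ge(1+\tau/5)\|3\pi b-\pi x_i\|^2 .
$$
Thus $Y_+\ge(1+\tau/5)^{p/2}Y_-\ge(1+10\eps)Y_-$. Together, these bounds give
$$
\frac{Y_0+Y_+}{Y_0+Y_-}\ge\frac{1+10\eps}{1+5\eps}>(1+\eps)^3,
$$
a contradiction.
\end{proof}

\subsection{The hypotheses on the map}

\begin{proposition}\label{prop:tail}
There is a JL family with the following property. For every $p>2$ and every $d$, the factor by which $\pi_{m,d}$ increases the cost of the cluster $\{\pm e_1,\dots,\pm e_m\}$ tends to infinity in probability as $m\to\infty$. Here $e_1,\dots,e_m$ is the standard basis.
\end{proposition}
\begin{proof}
Let $G$ be a $d\times m$ matrix with independent $N(0,1/d)$ entries, let $I$ be uniform in $\{1,\dots,m\}$, and let $u\in\R^d$ be a fixed unit vector. Put $\lambda=e^{-d}/d$ and $\pi v=Gv+\lambda\sqrt m\,v_I\,u$. For a unit vector $v$, Markov's inequality shows that the added term is longer than $1/d$ with probability at most $e^{-2d}$. Since the Gaussian maps form a JL family, so do these maps. The cluster has cost $2m$. Its image has cost at least $2\|\pi e_I\|^p\ge2(\lambda\sqrt m-\|Ge_I\|)_+^p$, and the distribution of $\|Ge_I\|$ does not depend on $m$.
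\end{proof}

\begin{proposition}\label{prop:single}
Let $\eps,\eta\in(0,1/4)$. There are a dataset and a random linear map with $\Pr(|Q(v)|>\eps)\le\eta$ for all unit vectors $v$, such that, with probability at least $1/2$, the $2$-medians cost of some clustering changes by a relative amount $\Omega(\eta\eps\log(1/\eps))$.
\end{proposition}
\begin{proof}
Let $Z_1,\dots,Z_n$ be independent. Each takes each of the values $\pm2^j\eps$ with probability $2^{-j}\eta/8$, for integers $1\le j\le\log_2(1/(2\eps))$, and is zero otherwise. On an orthonormal basis $e_0,\dots,e_n$, let $\pi e_0=e_0$ and $\pi e_i=\sqrt{1+Z_i}\,e_i$. For a unit vector $v$, we have $Q(v)=\sum_iZ_iv_i^2$. The $i$-th term exceeds $\eps$ in absolute value with probability at most $\eta v_i^2/2$. If such values are replaced by zero, the term has mean zero and variance at most $\eta\eps^2v_i^2/2$. A union bound and Chebyshev's inequality give $\Pr(|Q(v)|>\eps)\le\eta$.

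The dataset consists of $e_1,\dots,e_n$ and $n$ copies of each of $0$ and $e_0$. One clustering puts $e_i$ with the copies of $0$ if $Z_i>0$, and with the copies of $e_0$ otherwise. A second clustering does the opposite. The repeated points are medians before and after the map, and both clusterings cost at most $2n$. The changes in their costs differ by $\sum_i|\phi(Z_i)|$, where
$$
\phi(y)=(\sqrt{1+y}-1)-(\sqrt{2+y}-\sqrt2).
$$
We have $|\phi(y)|\gtrsim|y|$ on $[-1/2,1/2]$, and $\E|Z_i|\gtrsim\eta\eps\log(1/\eps)$. For large $n$, the law of large numbers finishes the proof.
\end{proof}

\appendix
\section{Sparse and fast dimension reduction}\label{app:fast}

\begin{corollary}
Let $p\ge1$, $k\ge1$, $\eps,\delta\in(0,1/4)$, and $L=p+\log(k/\delta)$. The guarantee \eqref{eq:goal} holds for every finite $X\subset\R^m$ in dimension $d=O(p^2L/\eps^2)$ for
\begin{enumerate}
\item[(a)] the Kane--Nelson transform with $O(pL/\eps)$ nonzero entries per column;
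\item[(b)] a map that can be applied to a vector in expected time $O(m\log m)+(L/\eps)^{O(1)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\eps'=\Theta(\eps/p)$ as in the proof of Theorem~\ref{thm:main}, and let $q=\Theta(L)$ be a sufficiently large even integer. Suppose that
\begin{equation}\label{eq:moment}
\bigl(\E|Q(v)|^q\bigr)^{1/q}\le\eps'/2\qquad\text{for all unit vectors }v .
\end{equation}
By Markov's inequality, the map is then fully $(\eps',2^{-q},q)$-concentrated, and Theorem~\ref{thm:general} gives \eqref{eq:goal}. Kane and Nelson~\cite[Section 4]{KN} prove \eqref{eq:moment} for their transform with $\Theta(q/\eps'^2)$ rows and $\Theta(q/\eps')$ nonzero entries per column; see also~\cite{CJN}. This proves (a).

For (b), first apply random signs and the Hadamard transform, as in~\cite{AC}, padding $m$ to a power of two. Then keep each coordinate with probability $d_1/m$ and multiply by $\sqrt{m/d_1}$. For this map, the left side of \eqref{eq:moment} is $O(\lambda+\sqrt\lambda)$, where $\lambda=(q^2+q\log d_1)/d_1$. This bound is implicit in~\cite{CNW} and is proved in~\cite[Appendix D]{MMR}. Choose $d_1=(L/\eps)^{O(1)}$ to make it at most $\eps'/6$, and omit this stage if $d_1\ge m$.

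Next apply an independent Kane--Nelson transform whose moment bound is $\eps'/6$. Conditioning on the first stage and using Minkowski's inequality, we see that the composition has moment bound $\eps'/6+(1+\eps'/6)\eps'/6\le\eps'/2$. The first stage takes time $O(m\log m)$. The second acts on a vector with at most $d_1$ nonzero entries in expectation.
\end{proof}

\end{document}
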